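\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypo}{Hypothesis}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\overline{G}}
\newcommand{\MM}{\mathscr{M}^2}
\newcommand{\SSS}{\mathscr{S}^2}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{Tr}

\title{Ergodic BSDEs with Neumann boundary conditions\\
under weak dissipativity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Madec's theorem on ergodic BSDEs whose forward
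process is a weakly dissipative diffusion reflected in a possibly unbounded
convex set. Two copies of the reflected process are coupled through a
nondegenerate noise, so that one change of measure linearizes both discounted
BSDEs. This gives a Lipschitz bound independent of the discount, with no
mixing estimate, Bismut--Elworthy formula, mollification or penalization.
Three of the original assumptions are dropped, and the solution is globally
Lipschitz with bounded $Z$.
\end{abstract}

\section{Introduction}

The subject of this note is the ergodic backward stochastic differential
equation (EBSDE)
\begin{equation}\label{EBSDE}
Y_t^x=Y_T^x+\int_t^T[\psi(X_s^x,Z_s^x)-\lambda]\dd s-\int_t^T Z_s^x\dd W_s,
\qquad 0\le t\le T<\infty .
\end{equation}
Its data are:
\begin{itemize}
\item a $d$-dimensional Brownian motion $W$;
\item an open convex set $G\subset\R^d$ and a point $x\in\G$;
\item the diffusion $X^x$ started at $x$ and normally reflected in $\G$, whose
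drift $f$ is a bounded perturbation of a strictly dissipative field, and whose
diffusion matrix $\sigma$ is bounded with bounded inverse;
\item a driver $\psi$, continuous in $x$ and Lipschitz in $z$, with
$\psi(\cdot,0)$ bounded.
\end{itemize}
One looks for the processes $Y^x$, $Z^x$ and the real number $\lambda$.

Fuhrman, Hu and Tessitore \cite{FHT} introduced EBSDEs and solved them by
letting a discount $\alpha$ tend to $0$. The difficulty in this method is to
prove that the discounted value functions $v^\alpha$ are equicontinuous. Under
strict dissipativity this is done in \cite{FHT}, and by Richou \cite{Ri} for a
process reflected in a bounded domain. Debussche, Hu and Tessitore \cite{DHT}
treated weakly dissipative drifts, with additive noise and no reflection.

The main theorem of Madec \cite[Theorem 4.4]{Ma} covers the setting above. It
gives a solution $Y^x=v(X^x)$, $Z^x=\xi(X^x)$ of \eqref{EBSDE}, with $v$
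locally Lipschitz and $\xi$ measurable. The function $v$ grows at most
quadratically, and $\lambda$ is unique among solutions with that growth
\cite[Theorem 4.5]{Ma}. The proof begins with an exponential mixing estimate
for the unreflected process, obtained from return times, a bridge with singular
drift and iterated maximal couplings. This controls the oscillation of
$v^\alpha$, and a Bismut--Elworthy formula then controls its gradient. These
tools require smooth coefficients and no boundary, so the coefficients are
truncated and mollified and the reflection is penalized. Later work by Hu and
Madec \cite{HM} also uses penalization and regularization. Hu and Lemonnier
\cite{HL} allow more general $\sigma$ when $G=\R^d$ and $f,\psi$ are Lipschitz,
again through a mixing estimate and regularization.

We replace all these steps by one estimate of a coupling time
(Lemma~\ref{coupling}). By Girsanov's theorem, $v^\alpha(x)$ is the expected
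discounted integral of the bounded function $\psi(\cdot,0)$ along $X^x$, once
$W$ has been given a suitable bounded drift. The drifts needed for two starting
points $x$ and $y$ are different, and we know nothing about their regularity.
We therefore couple the two driving Brownian motions so that their joint
covariance is \emph{invertible}. A single change of measure then produces both
drifts. Under it, the two reflected processes come within any prescribed
distance of each other in mean time at most $L|x-y|$, and so
\[
|v^\alpha(x)-v^\alpha(y)|\le 2L\,\|\psi(\cdot,0)\|_\infty\,|x-y| .
\]
This proves Madec's theorem with $v$ globally Lipschitz and $\xi$ bounded. We do
not need three assumptions of \cite{Ma}: the polynomial growth of $f$, the
smallness condition on the oscillation of $\sigma$, and the smoothness of
$\partial G$. The choice $G=\R^d$ gives the unreflected results
\cite[Theorems 3.4 and 3.6]{Ma}. Apart from textbook analysis and stochastic
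calculus, we use only the well-posedness of reflected SDEs and of
finite-horizon BSDEs with Lipschitz coefficients.

Our coupling is a variant of the coupling by reflection of Lindvall and Rogers
\cite{LR}. Estimating a coupling through a concave function of the distance is
classical \cite{CL,Eb}, as is the use of convexity to discard the boundary
terms \cite{Wa}. The idea of acting on only a constant part of the covariance
is taken from Priola and Wang \cite{PW}. Couplings were applied to
finite-horizon BSDEs by Song \cite{So}. The closest work is that of Conforti
\cite{Co}, who obtains time-uniform Lipschitz bounds by reflection coupling for
control problems in $\R^d$ with additive noise and costs that are Lipschitz in
$x$. The analytic counterpart is the Ishii--Lions method for viscosity
solutions, which gives related bounds in $\R^d$ \cite{PoP,Gh,CLN}. What we add
is the nondegeneracy of the coupling. It lets us work directly on the BSDE,
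with no control representation, no PDE theory and no modulus of continuity of
$\psi$ in $x$.

Section~2 constructs the forward process and the coupling. Section~3 proves the
theorem. Section~4, which is not needed for the proof, recalls how the
applications in \cite{Ma} follow.

\section{The forward SDE}

\subsection{General notation}

We write $(\cdot,\cdot)$ for the scalar product, $|\cdot|$ for the Euclidean or
Hilbert--Schmidt norm, and $A^*$ for the transpose of $A$. Symmetric matrices
are ordered as quadratic forms. The filtration $(\F_t)$ is the augmented
filtration of a Brownian motion $\mathbf W$. We have $\mathbf W=W$, except in
the coupling, where $\mathbf W=(W,\widehat W)$ has dimension $2d$. The space
$\SSS$ consists of the continuous adapted processes with
$\E\sup_{t\le T}|Y_t|^2<\infty$ for all $T$, and $\MM$ of the progressive
processes with $\E\int_0^T|Z_t|^2\dd t<\infty$ for all $T$.

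A \emph{Girsanov measure} is a probability $\Q$ on some $\F_T$ with density
\[
\exp\Big(\int_0^T(\theta_s,\mathrm d\mathbf W_s)
-\frac12\int_0^T|\theta_s|^2\dd s\Big),
\]
where the kernel $\theta$ is bounded and progressive. This density has
$L^2(\Pb)$ norm at most $\exp(T\|\theta\|_\infty^2/2)$. We say that $\Q$
\emph{gives the drift $\gamma$} to a Brownian motion $W'$ if
$W'-\int_0^\cdot\gamma_s\dd s$ is an $(\F_t)$-Brownian motion on $[0,T]$ under
$\Q$.

\subsection{The reflected process}

\begin{hypo}\label{Hforward}
The set $G\subset\R^d$ is nonempty, open and convex, and $f=f_0+b$. There are
positive constants $\eta,B,\ell,\sigma_\infty$ such that:
\begin{itemize}
\item $f_0:\R^d\to\R^d$ is locally Lipschitz and
$(x-y,f_0(x)-f_0(y))\le-\eta|x-y|^2$;
\item $b:\R^d\to\R^d$ is $\ell$-Lipschitz and $|b|\le B$;
\item $\sigma:\R^d\to\R^{d\times d}$ is $\ell$-Lipschitz, takes invertible
values, and $|\sigma|,|\sigma^{-1}|\le\sigma_\infty$.
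\end{itemize}
\end{hypo}

After a translation we may suppose that $0\in G$. Note that
\begin{equation}\label{diss}
(x-y,f(x)-f(y))\le 2B|x-y|-\eta|x-y|^2 .
\end{equation}
A solution of the reflected equation is a continuous adapted pair $(X,\Phi)$,
with $X$ valued in $\G$ and $\Phi$ of locally bounded variation, such that
\begin{gather}
X_t=x+\int_0^tf(X_s)\dd s+\int_0^t\sigma(X_s)\dd W_s+\Phi_t,\label{SDE}\\
(X_t-z_t,\mathrm d\Phi_t)\le0
\quad\text{for every continuous path $z$ in $\G$.}\label{normal}
\end{gather}
Write $\mathrm d\Phi_t=n_t\dd K_t$, where $K$ is the total variation of $\Phi$.
Condition \eqref{normal} says that, $\mathrm dK$-a.e., $X_t\in\partial G$ and
$n_t$ is an inward unit normal at $X_t$. In \cite{Ma}, $G=\{\phi>0\}$ with
$\phi\in\mathscr C^2_b$ and $|\nabla\phi|=1$ on $\partial G$. In that case
$\Phi=\int_0^\cdot\nabla\phi(X_s)\dd K_s$, which is the equation studied there.

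Tanaka \cite[Theorem 4.1]{Ta} proved that \eqref{SDE}--\eqref{normal} has a
pathwise unique strong solution, in any convex domain of any dimension, when
both coefficients are Lipschitz. The usual localization extends this to the
following situation:
\begin{equation}\label{loc}
\text{$0\in G$, \ $\sigma$ is bounded and Lipschitz, \ $f$ is locally
Lipschitz, \ $\sup\nolimits_x\,(x,f(x))<\infty$.}
\end{equation}
Indeed, apply It\^o's formula to the squared distance between two solutions. By
\eqref{normal} and Gronwall's lemma, they agree up to the exit time $\tau_n$
from the ball of radius $n$. This holds in any filtration for which $W$ is a
Brownian motion. The solutions obtained by composing $f$ with the projections
onto these balls therefore patch together. Finally, \eqref{normal} with $z=0$
gives $\E|X_{t\wedge\tau_n}|^2\le|x|^2+Ct$, so $\tau_n\to\infty$.

By \eqref{diss}, Hypothesis~\ref{Hforward} implies \eqref{loc}. We denote the
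solution by $X^x$. By uniqueness it has the Markov property: given $\F_t$, the
process $X^x_{t+\cdot}$ is the solution started at $X_t^x$ and driven by
$W_{t+\cdot}-W_t$.

\begin{lemma}\label{moments}
Suppose that Hypothesis~\ref{Hforward} is satisfied, and let $M\ge0$.
\begin{enumerate}
\item[(a)] There is a constant $C_0$, depending only on $f,\sigma,M$, such that
\[
\E^\Q|X^x_\tau|^2\le|x|^2+C_0T,\qquad \E^\Q|X^x_T|^2\le|x|^2+C_0/\eta
\]
for every stopping time $\tau\le T$ and every Girsanov measure $\Q$ on $\F_T$
that gives $W$ a drift bounded by $M$.
\item[(b)] $\E|X_t^x-X_t^y|^2\le e^{(2\ell+\ell^2)t}|x-y|^2$.
\item[(c)] $\limsup_{t\to0}t^{-1}\E|X_t^x-x|^2\le\sigma_\infty^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use It\^o's formula, discarding the reflection terms by \eqref{normal} and
the local martingales by stopping and Fatou's lemma. By \eqref{diss}, the drift
of $|X^x|^2$ under $\Q$ is at most
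\[
-2\eta|X^x|^2+2(|f(0)|+2B+M\sigma_\infty)|X^x|+\sigma_\infty^2
\le C_0-\eta|X^x|^2 .
\]
Considering $|X_t^x|^2$ and $e^{\eta t}|X_t^x|^2$ gives (a). The drift of
$|X^x-X^y|^2$ is at most $(2\ell+\ell^2)|X^x-X^y|^2$, which gives (b). Lastly,
\[
\E|X_t^x-x|^2\le\sigma_\infty^2t+2(|f(x)|+2B)\int_0^t\E|X_s^x-x|\dd s .
\]
The integrand tends to $0$ with $s$, by path continuity and (a). This gives (c).
\end{proof}

\subsection{A nondegenerate coupling}

In the next lemma the coupling is fixed first, and the two drifts are chosen
afterwards.

\begin{lemma}\label{coupling}
Suppose that Hypothesis~\ref{Hforward} is satisfied, and let $M\ge0$. There is
a constant $L=L(d,\eta,B,\ell,\sigma_\infty,M)$ with the following property.
Let $x,y\in\G$ and $0<\varepsilon<1\wedge|x-y|$. Then there is a
$d$-dimensional Brownian motion $W'$ in the filtration of $(W,\widehat W)$ such
that, for every $T>0$ and all progressive $\R^d$-valued processes
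$\gamma,\gamma'$ bounded by $M$, some Girsanov measure $\Q$ on $\F_T$
satisfies:
\begin{enumerate}
\item[(i)] $\Q$ gives the drift $\gamma$ to $W$ and the drift $\gamma'$ to $W'$;
\item[(ii)] $\E^\Q\tau\le L|x-y|$, where
$\tau=T\wedge\inf\{t:|X_t-X'_t|\le\varepsilon\}$.
\end{enumerate}
Here $X=X^x$, and $X'$ is the reflected process started at $y$ and driven by
$W'$.
\end{lemma}

\begin{proof}
\textbf{Step 1: construction.} Put $c=1/(4\sigma_\infty^2)$, and define
functions of $(p,q)\in\G\times\G$ by
\[
u=\frac{p-q}{|p-q|\vee\varepsilon},\quad
\Sigma=c\,(uu^*+\varepsilon I),\quad
S=\big(\sigma^{-1}(q)\,\Sigma\,\sigma^{-1}(q)^*\big)^{1/2},\quad
A=(I-S^2)^{1/2}.
\]
We have $c\varepsilon\sigma_\infty^{-2}I\le S^2\le\frac12I$, and the square
root is smooth on positive definite matrices. Hence $S$ and $A$ are bounded and
Lipschitz, and $S^{-1}$ is bounded. Consider the system started at $(x,y)$,
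\begin{align*}
\mathrm dX&=f(X)\dd t+\sigma(X)\dd W+\mathrm d\Phi,\\
\mathrm dX'&=f(X')\dd t+\sigma(X')\dd W'+\mathrm d\Phi',
\qquad \mathrm dW':=A(X,X')\dd W+S(X,X')\dd\widehat W .
\end{align*}
It is a reflected equation of type \eqref{loc} in the convex set $G\times G$,
so it has a solution. Since $A^2+S^2=I$, L\'evy's theorem shows that $W'$ is a
Brownian motion. The test paths $(z,X')$ and $(X,z)$ show that each component
satisfies \eqref{normal}. By pathwise uniqueness, $X$ and $X'$ are the
processes in the statement.

Let $\Q$ be the Girsanov measure with kernel
$\theta=(\gamma,\,S^{-1}(\gamma'-A\gamma))$. Then
$(W^\Q,\widehat W^\Q)=(W,\widehat W)-\int_0^\cdot\theta_s\dd s$ is a
$\Q$-Brownian motion, and
\[
\mathrm dW'-\gamma'\dd t=A\dd W^\Q+S\dd\widehat W^\Q .
\]
A second application of L\'evy's theorem proves (i).

\textbf{Step 2: the distance.} Let $r=|X-X'|$ and
$\Delta=\sigma(X)-\sigma(X')$. Under $\Q$, the martingale part of $X-X'$ has
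differential
\[
H\dd W^\Q-\sigma(X')S\dd\widehat W^\Q,\qquad H=\Delta+\sigma(X')(I-A).
\]
Its covariance matrix is $a=HH^*+\Sigma$. As $0\le A\le I$, we have
$(I-A)^2\le I-A^2=S^2$. Thus $HH^*\le2\Delta\Delta^*+2\Sigma$, and
\[
\Sigma\le a\le2\Delta\Delta^*+3\Sigma .
\]
On $[0,\tau]$ we have $r\ge\varepsilon$ and $u=(X-X')/r$. Since
$|\Delta|^2\le2\sigma_\infty\ell r$, it follows that
\[
u^*au\ge c,\qquad
\tr[(I-uu^*)a]\le2|\Delta|^2+3c(d-1)\varepsilon
\le4(\sigma_\infty\ell+cd)\,r .
\]
On the same interval, It\^o's formula gives
\[
\mathrm dr=\Big[\big(u,f(X)-f(X')+\sigma(X)\gamma-\sigma(X')\gamma'\big)
+\frac{\tr[(I-uu^*)a]}{2r}\Big]\mathrm dt
+(u,\mathrm d\Phi-\mathrm d\Phi')+\mathrm dN,
\]
where $N$ is a $\Q$-martingale whose bracket has the bounded density $u^*au$.
The reflection term is nonpositive by \eqref{normal}. Setting
$\kappa=2(B+M\sigma_\infty+\sigma_\infty\ell+cd)$ and using \eqref{diss}, we
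obtain
\begin{equation}\label{radial}
\mathrm dr\le(\kappa-\eta r)\dd t+\mathrm dN,\qquad
\mathrm d\langle N\rangle\ge c\dd t\qquad\text{on }[0,\tau].
\end{equation}

\textbf{Step 3: the mean time.} Define $\omega$ on $[0,\infty)$ by
$\omega(0)=0$ and
\[
\omega'(r)=\int_0^\infty e^{(\kappa-\eta r)s-c\eta s^2/4}\dd s .
\]
This function is smooth, increasing and concave, and
\[
\frac c2\,\omega''(r)+(\kappa-\eta r)\,\omega'(r)
=\int_0^\infty\frac{\partial}{\partial s}\,
e^{(\kappa-\eta r)s-c\eta s^2/4}\dd s=-1 .
\]
By \eqref{radial}, $\mathrm d\omega(r)\le-\mathrm dt+\omega'(r)\dd N$ on
$[0,\tau]$. Since $\omega\ge0$ and $\omega'$ is bounded, taking expectations
gives $\E^\Q\tau\le\omega(|x-y|)\le\omega'(0)|x-y|$. So (ii) holds with
$L=\omega'(0)$.
\end{proof}

\begin{remark}
The term $uu^*$ in $\Sigma$ makes the distance fluctuate, and the term
$\varepsilon I$ makes $S$ invertible. The bound on $\theta$ blows up as
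$\varepsilon\to0$. This does no harm, because all our estimates on the coupled
pair are made under $\Q$ and involve only the bound $M$.
\end{remark}

\section{The ergodic BSDE}

\begin{hypo}\label{Hpsi}
The function $\psi:\R^d\times\R^{1\times d}\to\R$ is continuous in its first
variable. There is a constant $M$ such that, for all $x,z,z'$,
\[
|\psi(x,0)|\le M,\qquad|\psi(x,z)-\psi(x,z')|\le M|z-z'| .
\]
\end{hypo}

Hypotheses~\ref{Hforward} and~\ref{Hpsi} are in force from now on, and $C_0$,
$L$ are the constants of Section~2 for this $M$. We recall two standard facts.

The first is well-posedness in finite horizon \cite{PP}, \cite[Section 2]{EPQ}.
Let $F(t,y,z)$ be a progressive driver, uniformly Lipschitz in $(y,z)$, with
$F(\cdot,0,0)\in\MM$. For each terminal value in $L^2(\F_T)$, the BSDE with
driver $F$ has a unique solution $(Y,Z)\in\SSS\times\MM$ on $[0,T]$. If
$(Y',Z')$ solves another such equation, with driver $F'$, then
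\begin{equation}\label{stab}
\E\Big[\sup_{t\le T}|Y_t-Y'_t|^2+\int_0^T|Z_s-Z'_s|^2\dd s\Big]
\le C\,\E\Big[|Y_T-Y'_T|^2+\int_0^T|(F-F')(s,Y'_s,Z'_s)|^2\dd s\Big],
\end{equation}
where $C$ depends only on $T$ and the Lipschitz constant of $F$.

The second is linearization. Set $\Gamma(x,z,z)=0$ and, for $z\ne z'$,
\[
\Gamma(x,z,z')=\frac{\psi(x,z)-\psi(x,z')}{|z-z'|^2}\,(z-z')^* .
\]
Then $|\Gamma|\le M$ and $\psi(x,z)-\psi(x,z')=(z-z')\Gamma(x,z,z')$. Suppose
that
\[
-\mathrm dU=(h+\zeta\gamma-\alpha U)\dd t-\zeta\dd W,\qquad
h,\zeta\in\MM,\quad\alpha\ge0,
\]
and that a Girsanov measure $\Q$ on $\F_T$ gives the drift $\gamma$ to $W$. By
the Cauchy--Schwarz inequality,
$\E^\Q(\int_0^T|\zeta_s|^2\dd s)^{1/2}<\infty$. Therefore
$\int_0^\cdot e^{-\alpha s}\zeta_s(\mathrm dW_s-\gamma_s\dd s)$ is a
$\Q$-martingale, and for every stopping time $\tau$ with values in $[t,T]$,
\begin{equation}\label{lin}
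U_t=\E^\Q\Big[e^{-\alpha(\tau-t)}U_\tau
+\int_t^\tau e^{-\alpha(s-t)}h_s\dd s\ \Big|\ \F_t\Big].
\end{equation}

For $\alpha>0$ we consider the discounted equation
\begin{equation}\label{disc}
Y_t=Y_T+\int_t^T[\psi(X_s^x,Z_s)-\alpha Y_s]\dd s-\int_t^TZ_s\dd W_s,
\qquad0\le t\le T<\infty .
\end{equation}
The next lemma goes back to Briand and Hu \cite{BH}. We include its proof.

\begin{lemma}\label{discounted}
Equation \eqref{disc} has a unique solution
$(Y^{x,\alpha},Z^{x,\alpha})\in\SSS\times\MM$ with $Y^{x,\alpha}$ bounded. The
function $v^\alpha(x)=Y_0^{x,\alpha}$ is continuous on $\G$ and bounded by
$M/\alpha$. Almost surely, $Y_t^{x,\alpha}=v^\alpha(X_t^x)$ for all $t$.
\end{lemma}

\begin{proof}
Let $(Y^n,Z^n)$ solve the equation on $[0,n]$ with $Y_n^n=0$. Formula
\eqref{lin} with $h=\psi(X^x,0)$ gives $|Y^n|\le M/\alpha$. For the difference
of two solutions on $[0,T]$, it applies with $h=0$ and gives
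\[
|Y_t-Y'_t|\le e^{-\alpha(T-t)}\|Y_T-Y'_T\|_\infty .
\]
This proves uniqueness, and shows that $(Y_t^n)_n$ is Cauchy in $L^\infty$ for
each $t$. By \eqref{stab}, $(Y^n,Z^n)$ converges on every bounded interval to a
solution.

Next apply \eqref{lin} to $Y^{y,\alpha}-Y^{x,\alpha}$, with
\[
\gamma=\Gamma(X^y,Z^{y,\alpha},Z^{x,\alpha}),\qquad
h=\psi(X^y,Z^{x,\alpha})-\psi(X^x,Z^{x,\alpha}).
\]
The Cauchy--Schwarz inequality yields
\[
|v^\alpha(y)-v^\alpha(x)|\le\frac{2M}\alpha e^{-\alpha T}
+e^{M^2T/2}\Big(T\,\E\int_0^T|h_s|^2\dd s\Big)^{1/2}.
\]
As $y\to x$, $h$ tends to $0$ in measure on $[0,T]\times\Omega$ by
Lemma~\ref{moments}(b), and $|h|\le2M(1+|Z^{x,\alpha}|)$. Letting $y\to x$ and
then $T\to\infty$ proves continuity.

Finally, fix $t$ and freeze the path of $W$ up to time $t$. For almost every
such path, $(Y^{x,\alpha}_{t+\cdot},Z^{x,\alpha}_{t+\cdot})$ solves
\eqref{disc} for the Brownian motion $W_{t+\cdot}-W_t$ and the starting point
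$X_t^x$. Uniqueness gives $Y_t^{x,\alpha}=v^\alpha(X_t^x)$ a.s., and both sides
are continuous in $t$.
\end{proof}

These solutions are measurable functionals of the driving Brownian motion, so
$v^\alpha$ does not depend on which Brownian motion is used. We now prove the
estimate that is uniform in $\alpha$.

\begin{lemma}\label{lipschitz}
For all $\alpha>0$ and $x,y\in\G$, we have
$|v^\alpha(x)-v^\alpha(y)|\le2ML\,|x-y|$.
\end{lemma}

\begin{proof}
Let $x\ne y$ and $0<\varepsilon<1\wedge|x-y|$, and take $W',X,X'$ from
Lemma~\ref{coupling}. Let $(v^\alpha(X),Z)$ and $(v^\alpha(X'),Z')$ be the
solutions of \eqref{disc} associated with $(x,W)$ and $(y,W')$. Fix $T>0$, and
take $\Q$ and $\tau$ from Lemma~\ref{coupling} for the drifts
\[
\gamma=\Gamma(X,Z,0),\qquad\gamma'=\Gamma(X',Z',0).
\]
By (i), formula \eqref{lin} holds for both equations under the same measure:
\begin{align*}
v^\alpha(x)&=\E^\Q\Big[e^{-\alpha\tau}v^\alpha(X_\tau)
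+\int_0^\tau e^{-\alpha s}\psi(X_s,0)\dd s\Big],\\
v^\alpha(y)&=\E^\Q\Big[e^{-\alpha\tau}v^\alpha(X'_\tau)
+\int_0^\tau e^{-\alpha s}\psi(X'_s,0)\dd s\Big].
\end{align*}
Subtract these identities. By (ii), the integrals contribute at most
$2ML|x-y|$. For the remaining term, fix $R>0$. Either $\tau=T$, or
$|X_\tau|>R$, or else $|X_\tau|\le R$ and $|X_\tau-X'_\tau|\le\varepsilon$.
Lemma~\ref{moments}(a) and Markov's inequality therefore give
\[
|v^\alpha(x)-v^\alpha(y)|\le2ML|x-y|
+\frac{2M}\alpha\Big(e^{-\alpha T}+\frac{|x|^2+C_0T}{R^2}\Big)
+\sup_{\substack{p,q\in\G,\ |p|\le R\\|p-q|\le\varepsilon}}
|v^\alpha(p)-v^\alpha(q)| .
\]
Let $\varepsilon\to0$, using the continuity of $v^\alpha$. Then let
$R\to\infty$, and finally $T\to\infty$.
\end{proof}

\begin{theorem}[Existence]\label{existence}
Under Hypotheses~\ref{Hforward} and~\ref{Hpsi}, there exist
$\lambda\in[-M,M]$, a $2ML$-Lipschitz function $v:\G\to\R$ and a Borel function
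$\xi:\G\to\R^{1\times d}$ with $|\xi|\le2ML\sigma_\infty$ such that, for every
$x\in\G$, the triplet $(v(X^x),\xi(X^x),\lambda)$ belongs to
$\SSS\times\MM\times\R$ and solves \eqref{EBSDE}.
\end{theorem}

\begin{proof}
\textbf{Step 1: vanishing discount.} We proceed as in \cite{FHT}. By
Lemma~\ref{lipschitz}, the bound $|\alpha v^\alpha|\le M$ and the
Arzel\`a--Ascoli theorem, there is a sequence $\alpha_n\to0$ such that
\[
v_n:=v^{\alpha_n}-v^{\alpha_n}(0)\to v\quad\text{locally uniformly},
\qquad\alpha_nv^{\alpha_n}(0)\to\lambda .
\]
The limit $v$ is $2ML$-Lipschitz and $|\lambda|\le M$. Since
$|v_n(p)|\le2ML|p|$, the functions $\alpha_nv^{\alpha_n}$ tend to $\lambda$ at
every point.

Fix $x$. On $[0,T]$, the pair $(v_n(X^x),Z^{x,\alpha_n})$ solves the BSDE with
terminal value $v_n(X_T^x)$ and driver
$\psi(X_s^x,z)-\alpha_nv^{\alpha_n}(X_s^x)$. By \eqref{stab} and dominated
convergence, these pairs form a Cauchy sequence in $\SSS\times\MM$ on every
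$[0,T]$. Their limit $(Y^x,Z^x)$ solves \eqref{EBSDE}, and $Y^x=v(X^x)$.

\textbf{Step 2: the function $\xi$.} We use the difference quotient familiar
from time discretizations of BSDEs:
\[
\xi_n(x)=n\,\E\big[(v(X^x_{1/n})-v(x))\,W_{1/n}^*\big].
\]
It is continuous in $x$ by Lemma~\ref{moments}(b). Let $\xi=\lim_n\xi_n$ where
this limit exists, and $\xi=0$ elsewhere. Then $\xi$ is Borel. Testing against
unit vectors gives $|\xi_n(x)|\le2ML(n\E|X^x_{1/n}-x|^2)^{1/2}$, so
$|\xi|\le2ML\sigma_\infty$ by Lemma~\ref{moments}(c).

Fix $x$ and write $\delta_n=W_{t+1/n}-W_t$. The Markov property, equation
\eqref{EBSDE} and It\^o's isometry give
\begin{align*}
\xi_n(X_t^x)&=n\,\E\big[(Y^x_{t+1/n}-Y^x_t)\,\delta_n^*\mid\F_t\big]\\
&=\E\Big[n\int_t^{t+1/n}Z_s^x\dd s\ \Big|\ \F_t\Big]
-\E\Big[\Big(n\int_t^{t+1/n}[\psi(X_s^x,Z_s^x)-\lambda]\dd s\Big)\delta_n^*
\ \Big|\ \F_t\Big].
\end{align*}
Let $m_t=\sup_nn\int_t^{t+1/n}|Z_s^x|\dd s$. The Hardy--Littlewood maximal
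inequality in $L^2$ shows that $\E m_t^2<\infty$ for a.e.\ $t$. By Lebesgue's
differentiation theorem and conditional dominated convergence, the first term
tends to $Z_t^x$ a.s., for a.e.\ $t$. The second term has norm at most
$M\sqrt{d/n}\;\E[(2+m_t)^2\mid\F_t]^{1/2}$, which tends to $0$. Hence
$Z^x=\xi(X^x)$, $\mathrm dt\otimes\mathrm d\Pb$-a.e.
\end{proof}

Since $v$ is Lipschitz, this solution satisfies the growth condition of the
next theorem. Its proof is the argument of \cite{FHT,Ma}.

\begin{theorem}[Uniqueness of $\lambda$]\label{uniqueness}
Under Hypotheses~\ref{Hforward} and~\ref{Hpsi}, let $(Y,Z,\lambda)$ and
$(Y',Z',\lambda')$ solve \eqref{EBSDE} for some $x\in\G$, with $Y,Y'$
continuous and adapted and $Z,Z'\in\MM$. If
$|Y_t|+|Y'_t|\le C(1+|X_t^x|^2)$ for all $t$, then $\lambda=\lambda'$.
\end{theorem}

\begin{proof}
Apply \eqref{lin} to $U=Y-Y'$, with $\alpha=0$, $h=\lambda'-\lambda$ and
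$\gamma=\Gamma(X^x,Z,Z')$. By Lemma~\ref{moments}(a),
\[
T|\lambda-\lambda'|=|\E^\Q U_T-U_0|\le C(2+2|x|^2+C_0/\eta)
\]
for every $T$. This forces $\lambda=\lambda'$.
\end{proof}

\section{Neumann boundary conditions and ergodic control}

The applications in \cite[Section 4]{Ma} follow from Theorem~\ref{existence} by
the usual arguments, which we recall. Here $G=\{\phi>0\}$ is smooth as in
Section~2.2, $\Phi=\int_0^\cdot\nabla\phi(X_s^x)\dd K_s^x$, and $Z^x=\xi(X^x)$.

\subsection{Non-zero Neumann conditions}

Let $\lambda',\mu\in\R$, and let $g$ be measurable and such that the integral
below exists. As observed in \cite{Ma}, the process
\[
\widehat Y_t=v(X_t^x)+(\lambda'-\lambda)t-\int_0^t[g(X_s^x)-\mu]\dd K_s^x,
\]
together with $Z^x$, solves \eqref{EBSDE} with $\lambda'$ in place of $\lambda$
and with the additional term $\int_t^T[g(X_s^x)-\mu]\dd K_s^x$ on the right.
In general this solution is not Markovian.

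\subsection{The elliptic PDE}

Let $\LL\chi=\frac12\tr(\sigma\sigma^*\nabla^2\chi)+\nabla\chi\,f$. Then $v$ is
a viscosity solution of
\[
\LL v+\psi(x,\nabla v\,\sigma)=\lambda\ \text{ in }G,\qquad
(\nabla v,\nabla\phi)=0\ \text{ on }\partial G .
\]
Indeed, suppose that the subsolution property fails at $x\in\G$. Then there is
$\chi\in\mathscr C^2$ with $\chi(x)=v(x)$ such that, on a small closed ball of
$\G$ around $x$, we have $\chi\ge v$ and
$\LL\chi+\psi(\cdot,\nabla\chi\,\sigma)<\lambda$, and
$(\nabla\chi,\nabla\phi)<0$ at the points of $\partial G$. Let $\tau>0$ be the
minimum of $1$ and the exit time of $X^x$ from this ball. Give $W$ the drift
$\Gamma(X^x,(\nabla\chi\,\sigma)(X^x),Z^x)$. It\^o's formula and \eqref{EBSDE}
yield
\[
0\le\E^\Q(\chi-v)(X_\tau^x)\le
\E^\Q\int_0^\tau\big[\LL\chi+\psi(\cdot,\nabla\chi\,\sigma)-\lambda\big](X_s^x)
\dd s<0,
\]
a contradiction. The supersolution property is symmetric.

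\subsection{Optimal ergodic control}

Let $\mathcal U$ be a separable metric space. Let $R:\mathcal U\to\R^d$ and
$k:\R^d\times\mathcal U\to\R$ be continuous and bounded by $M$, with $k$
uniformly Lipschitz in $x$. Then
$\psi(x,z)=\inf_{w\in\mathcal U}\{k(x,w)+zR(w)\}$ satisfies
Hypothesis~\ref{Hpsi}. For a progressive control $\rho$, let $\Q$ be the
Girsanov measure on $\F_T$ with kernel $R(\rho)$. Apply \eqref{lin} to
$v(X^x)$, with $\alpha=0$ and
$h=\psi(X^x,Z^x)-Z^xR(\rho)-\lambda\le k(X^x,\rho)-\lambda$. We obtain
\[
\frac1T\,\E^\Q\int_0^Tk(X_s^x,\rho_s)\dd s
\ge\lambda+\frac{v(x)-\E^\Q v(X_T^x)}T ,
\]
with equality if $\rho$ attains the infimum at $(X^x,Z^x)$ almost everywhere.
The last term tends to $0$ by Lemma~\ref{moments}(a). So the ergodic cost of
every control is at least $\lambda$, and it equals $\lambda$ for controls that
attain the infimum.

\end{document}
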